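\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\SLB}{R_{\textnormal{SLB}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof That the Shannon Lower Bound\\ is Asymptotically Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Koch proved the following dichotomy for sources of finite differential entropy and norm-based distortion measures. If the integer part of the source has finite entropy, then the Shannon lower bound meets the rate-distortion function in the limit of small distortion. Otherwise, the rate-distortion function is identically infinite. We give a short and elementary proof of this theorem in its full generality. The proof compares the source and all its noisy versions with one fixed density, namely that of the integer part plus Laplace noise. The logarithm of this density is Lipschitz, so tightness follows from the triangle inequality and Fatou's lemma. The second alternative follows from Gibbs' inequality.
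\end{abstract}

\section{Introduction}
\label{sec:intro}
Consider a memoryless source that emits independent copies of a random vector $X$ in $\Reals^d$. Fix a norm $\|\cdot\|$ and an exponent $r>0$, and let the cost of reproducing $x$ as $\hat{x}$ be $\|x-\hat{x}\|^r$. The trade-off between the description rate and the average cost $D>0$ is expressed by the \emph{rate-distortion function} \cite{shannon59,berger71}
\begin{equation}
\label{eq:RD}
R(D) = \inf\left\{ I(X;\hat{X}) \colon \E{\|X-\hat{X}\|^r}\leq D \right\}
\end{equation}
where $\hat{X}$ ranges over the random vectors in $\Reals^d$ jointly distributed with $X$. This infimum can rarely be evaluated. When $X$ has a probability density function (pdf) and a finite differential entropy $h(X)$, it is customary to use in its place the \emph{Shannon lower bound} \cite{shannon59,berger71,yamada80}
\begin{equation}
\label{eq:SLB}
R(D) \geq \SLB(D) \triangleq h(X) - \frac{d}{r}\log\frac{reD}{d} - \log\bigl(V_d\,\Gamma(1+d/r)\bigr).
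\end{equation}
Logarithms are natural, and $V_d$ is the volume of the unit ball of $\|\cdot\|$.

The study of the gap in \eqref{eq:SLB} at small distortion goes back at least to Linkov \cite{linkov65}; see Kostina \cite{kostina17} for finite-blocklength refinements. Linder and Zamir showed that the gap closes under a moment condition.

\begin{theorem}[Linder and Zamir \protect{\cite[Cor.~1]{linderzamir94}}]
\label{thm:LZ}
Let $X$ have a pdf, a finite differential entropy, and a finite moment $\E{\|X\|^{\alpha}}$ of some order $\alpha>0$. Then $R(D)-\SLB(D)\to 0$ as $D\downarrow 0$.
\end{theorem}

Koch \cite{koch16} replaced the moment condition by the weaker condition
\begin{equation}
\label{eq:cond}
H(\lfloor X\rfloor)<\infty
\end{equation}
where the integer part $\lfloor\cdot\rfloor$ is taken componentwise, and he showed that \eqref{eq:cond} is also necessary. In both works, tightness is reduced to the claim that a small additive noise barely increases $h(X)$. For Gaussian noise, which corresponds to mean-squared error, this claim was recently proved in another way by Gavalakis and Kontoyiannis \cite{gk25}, and extended to $\Reals^d$ in \cite{egk26}. These authors assume that $h(X+Y)<\infty$ for some independent $Y$ of finite differential entropy, and they combine a submodularity inequality with a truncation of the source.

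In this paper, we give a proof of Koch's theorem, for every dimension, norm, and exponent, that needs no truncation and no auxiliary continuity lemma. Theorem~\ref{thm:LZ} and the results of \cite{koch16,gk25,egk26} are not used.

\section{Problem Setup and Main Result}
\label{sec:main}
Throughout, $X$ has a pdf $f$ for which $f\log f$ is integrable, with $0\log 0=0$. We write
\begin{equation}
N \triangleq \lfloor X\rfloor, \qquad p(n)\triangleq \Pr(N=n), \qquad c \triangleq \max_{u\in[0,1]^d}\|u\|
\end{equation}
so that $\|x-\lfloor x\rfloor\|\leq c$ for all $x\in\Reals^d$. The relative entropy between a pdf $\varphi$ and a positive pdf $g$ is
\begin{equation}
\label{eq:KL}
\KL(\varphi\|g) \triangleq \int \varphi\log\frac{\varphi}{g}\dd x = \int \Bigl(\varphi\log\frac{\varphi}{g}-\varphi+g\Bigr)\dd x .
\end{equation}
The last integrand is nonnegative, because $t\log t-t+1\geq 0$ for $t\geq 0$.

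Let $Z_D$ be independent of $X$, with pdf proportional to $\exp\bigl(-\frac{d}{rD}\|z\|^r\bigr)$. This pdf is bounded and has finite moments of all positive orders. Moreover, $Z_D$ is distributed as $D^{1/r}Z_1$, and integration in polar coordinates gives \cite{yamada80}
\begin{equation}
\label{eq:noise}
\E{\|Z_D\|^r}=D, \qquad \SLB(D)=h(X)-h(Z_D).
\end{equation}

\begin{theorem}[Koch \protect{\cite[Th.~2]{koch16}}]
\label{thm:main}
Let $X$ be a random vector in $\Reals^d$ with a pdf and a finite differential entropy.
\begin{itemize}
\item[(i)] If $H(\lfloor X\rfloor)<\infty$, then $\lim_{D\downarrow 0}\bigl\{R(D)-\SLB(D)\bigr\}=0$.
\item[(ii)] If $H(\lfloor X\rfloor)=\infty$, then $R(D)=\infty$ for all $D>0$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
The two parts are proved in Section~\ref{sec:proof}.
\end{IEEEproof}

The outline of our proof of Part~(i) is due to Linder and Zamir \cite{linderzamir94} and is shared by \cite{koch16}. One reproduces $X$ by $X+Z_D$, writes $h(X+Z_D)$ as a cross-entropy minus a relative entropy with respect to a reference pdf, and uses the lower semicontinuity of relative entropy. The difficulty lies in controlling the cross-entropy.

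Koch takes as reference the histogram of $X+Z_D$ on unit cubes, which changes with $D$. He must then prove that $H(\lfloor X+Z_D\rfloor)\to H(\lfloor X\rfloor)$. This is his Lemma~1, whose proof occupies an appendix and involves a dither, a second family of reference pdfs, a convergence of moments, and a second semicontinuity argument. We take instead a reference that does not depend on $D$ and whose logarithm is Lipschitz. The cross-entropy then grows by at most $\E{\|Z_D\|}$, and no such lemma is needed.

The idea that smoothing makes a log-density regular, so that cross-entropies can be compared through a coupling, is taken from Polyanskiy and Wu \cite[Props.~1 and~2]{pw16}, who smooth with a Gaussian and assume finite moments. Our contribution is the observation that Laplace smoothing of $\lfloor X\rfloor$ yields a suitable reference under \eqref{eq:cond} alone.

Our proof of Part~(ii) is a shortened form of Koch's, which he models on an argument of Stotz and B\"olcskei; comparisons of $R(D)$ with the entropy of a quantized source go back to Kawabata and Dembo \cite{kd94}. We dispense with Koch's clipping of the source, his count of carries, and his appeal to a finiteness criterion for the information dimension.

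\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Part~(i) is proved in Section~\ref{sub:direct} and Part~(ii) in Section~\ref{sub:converse}. Besides the classical facts \eqref{eq:SLB} and \eqref{eq:noise}, we use only textbook measure theory, Gibbs' inequality, and the data processing inequality.

\subsection{Asymptotic Tightness}
\label{sub:direct}
Assume that $H(N)<\infty$, and define
\begin{equation}
\label{eq:g}
g(x) \triangleq \kappa\sum_{n\in\Integers^d} p(n)\,e^{-\|x-n\|}, \qquad \frac{1}{\kappa}\triangleq\int e^{-\|x\|}\dd x .
\end{equation}
This is a pdf, and $0<g\leq\kappa$. Keeping only the term $n=N$ shows that $g(X)\geq\kappa\, p(N)e^{-c}$. Applying the triangle inequality to each term shows that $g(x+z)\geq g(x)e^{-\|z\|}$. Hence
\begin{align}
-\log\kappa &\leq -\log g(X) \leq -\log p(N)+c-\log\kappa \label{eq:a}\\
-\log\kappa &\leq -\log g(X+Z_D) \leq -\log g(X)+\|Z_D\| . \label{eq:b}
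\end{align}
Since $\E{-\log p(N)}=H(N)<\infty$, both $\log g(X)$ and $\log g(X+Z_D)$ are integrable. Denoting the pdf of $X+Z_D$ by $f_D$, we may therefore write
\begin{align}
h(X) &= \E{-\log g(X)}-\KL(f\|g) \label{eq:h0}\\
h(X+Z_D) &= \E{-\log g(X+Z_D)}-\KL(f_D\|g). \label{eq:hD}
\end{align}
Both relative entropies are finite: the first because $h(X)$ is finite, and the second because $f_D$, like the pdf of $Z_D$, is bounded.

By \eqref{eq:noise}, the choice $\hat{X}=X+Z_D$ is admissible in \eqref{eq:RD}, so $R(D)\leq I(X;X+Z_D)=h(X+Z_D)-h(Z_D)$. Together with \eqref{eq:SLB}, \eqref{eq:noise}, and \eqref{eq:b}--\eqref{eq:hD}, this gives
\begin{equation}
\label{eq:key}
0\leq R(D)-\SLB(D) \leq h(X+Z_D)-h(X) \leq \E{\|Z_D\|}+\KL(f\|g)-\KL(f_D\|g).
\end{equation}
Now $\E{\|Z_D\|}=D^{1/r}\E{\|Z_1\|}\to 0$ as $D\downarrow 0$, so it only remains to check that
\begin{equation}
\label{eq:lsc}
\varliminf_{D\downarrow 0}\KL(f_D\|g)\geq\KL(f\|g).
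\end{equation}

This is the usual lower semicontinuity of relative entropy, whose proof we include. The function $\omega(z)\triangleq\int|f(x-z)-f(x)|\dd x$ is bounded by $2$ and vanishes as $z\to 0$, by the continuity of translation in $L^1$ \cite[Prop.~8.5]{folland99}. Thus $\int|f_D-f|\dd x\leq\E{\omega(Z_D)}\to 0$. Take a sequence $D_k\downarrow 0$ that attains the limit inferior in \eqref{eq:lsc}, and pass to a subsequence along which $f_{D_k}\to f$ almost everywhere. Fatou's lemma, applied to the nonnegative integrand in \eqref{eq:KL}, yields \eqref{eq:lsc}. Part~(i) follows.

\subsection{Infinite Rate-Distortion Function}
\label{sub:converse}
Let $\hat{X}$ be admissible in \eqref{eq:RD}, and set $M\triangleq\lfloor\hat{X}\rfloor$ and $S\triangleq\sum_{n\in\Integers^d}e^{-\|n\|^r}<\infty$. For each $m\in\Integers^d$, the map $n\mapsto e^{-\|n-m\|^r}/S$ is a probability mass function on $\Integers^d$. We compare it with the conditional law of $N$ given $M=m$. Gibbs' inequality and the bound $\|N-M\|\leq\|X-\hat{X}\|+2c$ give
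\begin{equation}
\label{eq:gibbs}
H(N|M)\leq\log S+\E{\|N-M\|^r}\leq\log S+2^r\bigl(D+(2c)^r\bigr).
\end{equation}
By the data processing inequality, it follows that
\begin{equation}
\label{eq:converse}
H(N)=I(N;M)+H(N|M)\leq I(X;\hat{X})+\log S+2^r\bigl(D+(2c)^r\bigr).
\end{equation}
The equality in \eqref{eq:converse} holds also when $H(N)=\infty$. Indeed, it is the expectation of
\begin{equation}
-\log p(N)=\log\frac{P_{N|M}(N|M)}{p(N)}-\log P_{N|M}(N|M)
\end{equation}
and both summands on the right have integrable negative parts: the first because $t\log t\geq -1/e$, and the second because it is nonnegative.

If $H(N)=\infty$, then \eqref{eq:converse} forces $I(X;\hat{X})=\infty$ for every admissible $\hat{X}$. Hence $R(D)=\infty$, which is Part~(ii).

\section{Conclusions}
The condition $H(\lfloor X\rfloor)<\infty$ supplies a pdf with a Lipschitz logarithm against which the source has a finite cross-entropy. Given such a pdf, the asymptotic tightness of the Shannon lower bound reduces to the inequality \eqref{eq:key} and Fatou's lemma.

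The bound $\varlimsup_{D\downarrow 0}h(X+Z_D)\leq h(X)$ was derived using only that $Z_D$ is independent of $X$, has a bounded pdf, and satisfies $\E{\|Z_D\|}\to 0$. The argument of Section~\ref{sub:direct} therefore applies without change to any difference distortion measure whose maximum-entropy noise exists and has these properties.

\end{document}
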